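\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{deff}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\npa}{\refstepcounter{theorem}\vskip3mm\noindent{\bf\thetheorem}\;\;}
\newcommand{\proof}{\vskip2mm\noindent{\bf Proof.}~}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ot}{\mathcal O_\theta}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}

\begin{document}

\begin{center}
{\bf\Large Prescribing the Pontryagin form of a Riemannian metric}
\end{center}
\begin{center}
Claude\\
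Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} The Pontryagin form of a Riemannian metric is a closed
4-form whose cohomology class does not depend on the metric. We prove that on a closed
4-manifold there is no other restriction: every form in this class, whatever its zero set,
is the Pontryagin form of a smooth metric. More precisely, the Chern--Simons form can be
prescribed freely modulo exact forms, so that every differential character lifting $p_1$
comes from a metric. In particular, the signature vanishes if and only if some metric
satisfies $|W^+|=|W^-|$ at every point. We also show that the Pontryagin form cannot be
prescribed on any manifold of dimension eight or more.}

\section{Introduction}

\npa A Riemannian metric $g$ with curvature $R$ on a manifold $M$ has a first Pontryagin form
\[
p(g)=-\frac1{8\pi^2}\tr(R\wedge R).
\]
This form is closed, it depends only on the conformal class of $g$ \cite{Avez,CS}, and its
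de Rham class $p_1(M)$ does not depend on $g$ at all. The inverse problem of Chern--Weil
theory asks which representatives of a characteristic class are produced by the geometry.
In our case it reads: given a closed 4-form $\omega$ in the class $p_1(M)$, is there a metric
with $p(g)=\omega$?

On a closed connected oriented 4-manifold one has
\begin{equation}\label{weyl}
p(g)=\frac1{4\pi^2}\left(|W^+|^2-|W^-|^2\right)\mathrm{vol}_g ,
\end{equation}
where $W^\pm$ are the two halves of the Weyl tensor, and the condition on the class of
$\omega$ is $\int_M\omega=3\sign(M)$. Here the problem asks for a converse to Hirzebruch's
signature formula.

\npa We list the related results that are known to us.

\vskip2mm\noindent(1) On a closed oriented surface every 2-form with the Gauss--Bonnet
integral is a curvature form \cite{WW}. One finds the metric by solving a Poisson equation
for a conformal factor. See \cite{KW} for the wider circle of prescribed curvature problems.

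\vskip2mm\noindent(2) On a compact K\"ahler manifold every closed real $(1,1)$-form in the
first Chern class is the Chern form of a K\"ahler metric \cite{Yau}.

\vskip2mm\noindent(3) The closest work concerns arbitrary connections. Datta \cite{Datta}
prescribes the first Pontryagin form on a bundle whose rank is large compared with the
dimension of the base. Simons and Sullivan \cite{SS} prescribe Chern--Simons forms after
stabilization; see also \cite{PT}. These constructions need additional rank, which the
Levi-Civita connection does not have.

\vskip2mm\noindent(4) Special metrics have vanishing Pontryagin forms, for example those of
hypersurfaces in Euclidean space \cite{CS}. The vanishing theorems of \cite{deKok} turn
Pontryagin classes into obstructions to purely electric or purely magnetic Weyl tensors.

\vskip2mm\noindent We are not aware of an earlier solution of $p(g)=\omega$ for general
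$\omega$ in any dimension $n\ge4$. Conformal changes have no effect on this equation. It is
quadratic in the second derivatives of $g$, and its linearization need not be elliptic.

\npa We solve the problem completely in dimension four. The main result,
Theorem~\ref{main}, says that for every metric $g_0$ and every 3-form $\alpha$ on a closed
4-manifold there is a smooth metric $g$, as close to $g_0$ in $C^0$ as we like, whose
Chern--Simons form relative to $g_0$ equals $\alpha$ up to an exact form. It follows that
every representative of $p_1(M)$ is a Pontryagin form. This includes the zero form when
$p_1(M)=0$, and it includes forms with arbitrarily degenerate zeros.

In dimensions $n\ge8$ the answer is negative on every manifold (Theorem~\ref{high}). We do
not settle the dimensions five, six and seven.

\npa The proof has two parts. We first replace $g_0$ by the metric of a graph in
$M\times\R$ which is corrugated on a very small scale. Measured on that scale, the curvature
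is uniformly nondegenerate, while the error in the Chern--Simons equation is as small as we
wish. We then remove the error by an infinite sequence of circularly polarized waves. Each
wave solves the linearized equation to high order, and its quadratic self-interaction
produces the required 3-form.

Several ingredients are classical. Adding spirals and smoothing between the steps of an
iteration both go back to Nash \cite{Nash1,Nash2}; see also \cite{Gromov}. Absorbing errors
into the amplitudes of the spirals is an idea of K\"all\'en \cite{Kallen}. The colouring
argument in Lemma~\ref{corr} is a simple case of Donaldson's \cite{Don}. That polarized
gravitational waves carry Pontryagin density is familiar in physics \cite{APS}.

\npa A word on notation. Manifolds, forms and metrics are of class $C^\infty$. We write
$\alpha\equiv\alpha'$ if the two forms differ by an exact form. In an orthonormal coframe
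$e^a$ the curvature 2-forms are $R_{ab}$, and for a symmetric 2-tensor $H$ we put
$H_a=\sum_cH_{ac}e^c$. The symbol $\Lambda^k$ denotes the $k$-th exterior power of a
cotangent space. The dimension is four except in the last two paragraphs of section 4.

\npa Section 2 contains the computations with Chern--Simons forms. In section 3 we solve the
Chern--Simons equation near a nondegenerate metric, with constants that do not depend on
the size of the manifold. In section 4 we construct the corrugated metrics, prove the main
theorem, and discuss its consequences and the case of higher dimensions.

\section{Transgression forms and waves}

\npa Let $\nabla$ and $\nabla+A$ be connections on a vector bundle, and let $R$ be the
curvature of $\nabla$. Their transgression form \cite{CS} is
\begin{equation}\label{T}
T(\nabla,\nabla+A)=\tr\left(2A\wedge R+A\wedge d^\nabla A+\tfrac23A\wedge A\wedge A\right).
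\end{equation}
Its differential is the difference of the forms $\tr(R\wedge R)$ of the two connections.
Expanding (\ref{T}) gives
\begin{equation}\label{add}
T(\nabla,\nabla+A+A')=T(\nabla,\nabla+A)+T(\nabla+A,\nabla+A+A')-d\tr(A\wedge A'),
\end{equation}
so $T$ is additive modulo exact forms.

Let $\Phi_t$ be a path of bundle automorphisms with $\Phi_0=\mathrm{id}$, and put
$\nabla_t=\Phi_t\nabla\Phi_t^{-1}$ and $X=\dot\Phi_t\Phi_t^{-1}$. By (\ref{add}) and the
Bianchi identity,
\[
\partial_tT(\nabla,\nabla_t)\equiv-2\tr(d^{\nabla_t}X\wedge R_t)=-2\,d\tr(XR_t).
\]
Hence $T(\nabla,\nabla_1)\equiv0$.

For two metrics we write $T(g,g')$ for the transgression form of their Levi-Civita
connections. It does not change if either metric is multiplied by a constant, and
\begin{equation}\label{dT}
p(g')-p(g)=-\frac1{8\pi^2}\,dT(g,g').
\end{equation}

\npa Our first example is the graph of a function $u$ on $(M,g)$. Its induced metric is
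$\gamma=g+du\otimes du$. Along the graph, the tangent bundle of $M\times\R$ is
$E=TM\oplus\R$, with connection $\nabla^E=\nabla^g\oplus d$ and curvature $R^E=R\oplus0$.
Split $E$ into the tangent and normal bundles of the graph, and write
$\nabla^E=\widetilde\nabla+b$ with $\widetilde\nabla$ diagonal and $b$ off-diagonal. The
1-form $b$ is a smooth function of $g$, $du$ and $\nabla du$.

\begin{proposition}\label{graph}
One has $T(g,\gamma)\equiv-\tr(b\wedge R^E)$.
\end{proposition}

\proof If $\mathbf n$ is the upward unit normal, the automorphism
$(v,s)\mapsto(v,du(v))+s\mathbf n$ of $E$ carries $\nabla^\gamma\oplus d$ to
$\widetilde\nabla$. Replacing $u$ by $tu$ joins it to the identity. Therefore
$T(g,\gamma)\equiv T(\nabla^E,\widetilde\nabla)$. The off-diagonal part of $R^E$ is
$d^{\widetilde\nabla}b$, and $\tr(b\wedge b\wedge b)=0$. Hence
$\tr(b\wedge d^{\nabla^E}b)=\tr(b\wedge R^E)$, and (\ref{T}) with $A=-b$ gives the claim.
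$\square$

\npa We turn to small perturbations. The Levi-Civita connections of $g+h$ and $g$ differ by
\[
A^a{}_b=\tfrac12(g+h)^{ad}\left(\nabla_bh_{dc}+\nabla_ch_{db}-\nabla_dh_{bc}\right)dx^c .
\]
Let $\Gamma h$ be the part of $A$ that is linear in $h$. The symbol of $\Gamma$ at a covector
$\xi$ is
\begin{equation}\label{Gamma}
\Gamma_\xi(H)_{ab}=\tfrac12\left(\xi_bH_a-\xi_aH_b+H_{ab}\,\xi\right).
\end{equation}
Taylor expansion of (\ref{T}) yields
\begin{equation}\label{taylor}
T(g,g+h)=Lh+Q(h,h)+C(h),\qquad Lh=2\tr(\Gamma h\wedge R).
\end{equation}
Here $Q$ is a symmetric bilinear differential operator. At most three derivatives fall on
its two arguments together, and the terms with three derivatives are those of
$\tr(\Gamma h\wedge d^\nabla\Gamma h)$. The coefficients of $L$ and $Q$ are smooth functions
of the 2-jet $j^2g$. If $j^2g$ stays in a compact set and $j^2h$ is small, then $|C(h)|$ is
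at most a constant times $|j^2h|^3$.

Since we work modulo exact forms, we add a 2-form $\beta$ as a further unknown and put
$\cL(h,\beta)=Lh+d\beta$. This operator has order one. Its symbol is
\[
s_\xi(H,B)=2\sum_{a,b}\xi_b\,H_a\wedge R_{ba}+\xi\wedge B ,
\]
and we set
\begin{equation}\label{sigma}
\sigma_\xi(H)=\xi\wedge s_\xi(H,B)=2\,\xi\wedge\sum_{a,b}\xi_b\,H_a\wedge R_{ba}.
\end{equation}

\begin{deff}
A covector $\xi$ is called regular if $\sigma_\xi\ne0$. In this case $K_\xi$ denotes the
space of symmetric 2-tensors $H$ with $\sum_a\xi_aH_a=0$ and $\sigma_\xi(H)=0$.
\end{deff}

\noindent Regularity and $K_\xi$ depend only on the line through $\xi$. In dimension four,
$\xi\wedge\Lambda^2$ is a hyperplane in $\Lambda^3$, so $s_\xi$ is surjective for regular
$\xi$. Moreover, $\sigma_\xi$ vanishes on all symmetric products of $\xi$ with another
covector. It is therefore a nonzero functional on the six-dimensional space of symmetric
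tensors on $\xi^\perp$, and the spaces $K_\xi$ form a smooth bundle of rank five. For
$H\in K_\xi$ there is a unique 2-form $B(H)$ on $\xi^\perp$ with $s_\xi(H,B(H))=0$.

\begin{proposition}\label{flux}
For a regular covector $\xi$ and $U,V\in K_\xi$ put
\[
F_\xi(U,V)=\tfrac12|\xi|^2\,\xi\wedge\sum_aU_a\wedge V_a .
\]
\noindent{\rm(a)} Let $d\phi$ be regular, let $U,V$ be sections of $K_{d\phi}$, and let
$h=U\cos\tau\phi+V\sin\tau\phi$. Then the part of $Q(h,h)$ of order $\tau^3$ is
$\tau^3F_{d\phi}(U,V)$.

\noindent{\rm(b)} The values of $F_\xi$ span $\xi\wedge\Lambda^2$.
\end{proposition}

\proof Put $\xi=d\phi$ and $H(t)=U\cos t+V\sin t$. The coefficient of $\tau^3$ is
\[
\tr\left(\Gamma_\xi(H')\wedge\xi\wedge\Gamma_\xi(H'')\right),
\]
evaluated at $t=\tau\phi$. The last term of (\ref{Gamma}) drops out. Since
$\sum_a\xi_aH_a=0$, what remains is $\frac12|\xi|^2\xi\wedge\sum_aH'_a\wedge H''_a$. Finally
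$\sum_aH'_a\wedge H''_a=\sum_aU_a\wedge V_a$, which proves (a).

For (b), regard $U,V$ as symmetric $3\times3$ matrices on $\xi^\perp$. Then
$\sum_aU_a\wedge V_a$ is the 2-form of the commutator $[U,V]$. The functional $\sigma_\xi$ is
the scalar product with a symmetric matrix, which we diagonalize. The three matrices
$E_{kl}+E_{lk}$, $k<l$, then belong to $K_\xi$, and their commutators span
$\mathfrak{so}(3)$. $\square$

\npa\label{hyp} Consider the curvature $R_{ab}=S_a\wedge S_b$ of a Euclidean hypersurface with
second fundamental form $S$. Formula (\ref{sigma}) becomes
\begin{equation}\label{hypsym}
\sigma_\xi(H)=-2\,\xi\wedge S\xi\wedge\sum_aH_a\wedge S_a .
\end{equation}
Take $S=\mathrm{diag}(\lambda_1,\dots,\lambda_4)$, $\xi=e^1+e^2$ and $H=E_{34}+E_{43}$. Then
\[
\sigma_\xi(H)=-2(\lambda_2-\lambda_1)(\lambda_4-\lambda_3)\,e^1\wedge e^2\wedge e^3\wedge e^4 .
\]
If no eigenvalue has multiplicity three or more, the eigenvalues can be numbered so that
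this is nonzero. Thus a regular covector exists whenever $S$ lies outside the closed set
\[
\Sigma=\{\,aI\pm v\otimes v\;:\;a\in\R,\ v\in\R^4\,\}.
\]
This set has dimension five in the ten-dimensional space of symmetric matrices. Its
codimension exceeds the dimension of $M$, which will allow us to avoid it.

\section{Solving the transgression equation}

\npa\label{geom} Fix a closed Riemannian 4-manifold $(M,g_0)$ and put $\hat g=\nu^2g_0$, where
$\nu$ is large. Distances and the $C^m$-norms $\|\cdot\|_m$ refer to $\hat g$. All constants
are independent of $\nu$. In normal coordinates on balls of any fixed radius, $\hat g$
converges smoothly to the Euclidean metric as $\nu\to\infty$, uniformly in the centre. We use
three standard consequences.

\vskip2mm\noindent(1) Given $0<r\le1$, let $X\subset M$ be a maximal $r$-separated set. The
balls $B(z,r)$, $z\in X$, cover $M$. The points of $X$ can be divided into a bounded number of
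colours so that the balls $B_z=B(z,3r)$ of one colour are disjoint. There is a partition of
unity $\chi_z$ with supports in $B(z,2r)$, and there are functions $\tilde\chi_z$ with compact
support in $B_z$ which equal one on $B(z,2r)$. All derivatives of these functions are bounded.

\vskip2mm\noindent(2) Convolution in these charts, with a kernel whose higher moments vanish,
gives linear smoothing operators $\cS_\theta$, $\theta\ge1$, with
\[
\|\cS_\theta v\|_{l+m}\le C_{l,m}\,\theta^m\|v\|_l,\qquad
\|v-\cS_\theta v\|_l\le C_{l,m}\,\theta^{-m}\|v\|_{l+m}.
\]

\noindent(3) If $g,g'$ are uniformly positive and bounded in $C^2$, then
\[
\|T(g,g')\|_m\le C_m\left(1+\|g\|_{m+2}+\|g'\|_{m+2}\right).
\]
This is the usual estimate for a smooth function of $j^2g$ and $j^2g'$, obtained from the
chain rule and interpolation.

\begin{theorem}\label{perturb}
Suppose that for every large $\nu$ we are given a metric $\gamma$ and a 3-form $f_0$ on $M$,
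with the following properties for some $c>0$.

\noindent{\rm(i)} One has $\gamma\ge c\hat g$, and $\|\gamma\|_m$, $\|f_0\|_m$ are bounded for
each $m$.

\noindent{\rm(ii)} At every point, the symbol of $\gamma$ satisfies $|\sigma_\xi|\ge c$ for some
unit covector $\xi$.

\noindent{\rm(iii)} $\|f_0\|_0\to0$ as $\nu\to\infty$.

\noindent Then for each $\epsilon>0$ and all sufficiently large $\nu$ there is a smooth metric
$g$ with $\|g-\gamma\|_2<\epsilon$ and $T(\gamma,g)\equiv f_0$.
\end{theorem}

\npa We first choose the phases of the waves. By (i) and (ii) there are constants $r,\rho>0$
with the following property. On each ball $B_z$ there is a linear function $l_z$ of the normal
coordinates, with $|dl_z|=1$ at $z$, such that $|\sigma_\xi|\ge c/2$ for every covector over
$B_z$ with $|\xi-dl_z|\le\rho$ and for every metric $g$ with $\|g-\gamma\|_2\le\rho$. We take
$\rho$ so small that these metrics are uniformly positive. Let $l_z'$ be a second linear
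function such that $dl_z'-dl_z$ is orthogonal to $dl_z$ at $z$ and has length $\rho/4$ there.
The two differentials are uniformly independent, and
\begin{equation}\label{span}
dl_z\wedge\Lambda^2+dl_z'\wedge\Lambda^2=\Lambda^3 .
\end{equation}

A \emph{label} consists of a colour, a choice between $l$ and $l'$, and one of the ten basis
elements of the symmetric $4\times4$ matrices. Number the labels $j=1,\dots,J$. On the disjoint
union of the balls that have the colour of $j$, put $\phi_j=D^jl_z$ or $\phi_j=D^jl_z'$,
according to the label. Here $D$ is a large constant.

Let $\Psi$ be the set of the phases $\pm\phi_j$, $\pm2\phi_j$ and $\pm\phi_j\pm\phi_{j'}$ with
$j'<j$. The last ones are defined on the intersection of the two domains. If $D$ is large,
the differential of each $\psi\in\Psi$ is a multiple of a covector within $\rho$ of $dl_z$,
and the factor is bounded above and below in absolute value. So all $d\psi$ are uniformly
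regular.

For a parameter $\theta\ge1$ put
\[
\tau=\theta^{9/8},\qquad \mu=\theta/\tau=\theta^{-1/8}.
\]
We write $v=\Ot(a)$ if $\|v\|_m\le C_m\,a\,\theta^m$ for all $m$. The constants may depend on
an integer $N$, introduced below, but not on $\theta$. Products behave in the obvious way, and
a derivative of $\Ot(a)$ is $\Ot(a\theta)$. A smooth function of fields that are $\Ot(1)$ and
stay in a compact part of its domain is again $\Ot(1)$.

\begin{lemma}\label{wkb}
Let $\|g-\gamma\|_2\le\rho$ and $j^2g=\Ot(1)$, and let $\cL$ be the operator of $g$. For
$\psi\in\Psi$ and $N\ge1$ there is a linear differential operator $\cR_\psi$ with the following
property. If $q=\Ot(a)$ is a complex 3-form with compact support in the domain of $\psi$, then
$\cR_\psi q=\Ot(a/\tau)$ and
\[
\cL\left(\ee^{\ii\tau\psi}\cR_\psi q\right)=\ee^{\ii\tau\psi}\left(q+\Ot(a\mu^N)\right).
\]
\end{lemma}

\proof For a pair $Y=(H,B)$ we have
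$\cL(\ee^{\ii\tau\psi}Y)=\ee^{\ii\tau\psi}(\ii\tau s_{d\psi}+\cL)Y$. Let $\varrho$ be the right
inverse of $s_{d\psi}$ of least norm. It is a smooth function of $j^2g$ and $d\psi$, hence it
is $\Ot(1)$. The operator $P=-(\ii\tau)^{-1}\cL\varrho$ maps $\Ot(a)$ to $\Ot(a\mu)$. Put
\[
\cR_\psi=(\ii\tau)^{-1}\varrho\,(1+P+\dots+P^{N-1}).
\]
Then $(\ii\tau s_{d\psi}+\cL)\cR_\psi=1-P^N$. $\square$

\begin{lemma}\label{step}
There are constants $\rho_1,\theta_*,C_m>0$ with the following property. Let
$\theta\ge\theta_*$, let $\|g-\gamma\|_2\le\rho_1$, and let $f$ be a 3-form with
$\delta:=\|f\|_0\le\theta^{-8}$. Then there are a symmetric 2-tensor $h$ and a 2-form $\beta$
such that $g+h$ is a metric and, for all $m$,
\begin{align}
\|h\|_m+\|\beta\|_m&\le C_m\,\delta^{1/2}\,\theta\,\tau^m,\label{size}\\
\|T(g,g+h)+d\beta-f\|_0&\le\delta^{3/2}\theta^8
+C_m\theta^{-m}\left(1+\|g-\gamma\|_{m+2}+\|f\|_m\right).\label{error}
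\end{align}
\end{lemma}

\proof We may assume $\delta>0$. Put $\tilde g=\gamma+\cS_\theta(g-\gamma)$ and
$\tilde f=\cS_\theta f$. If $\rho_1$ is small, then $\tilde g$ satisfies the hypotheses of
Lemma~\ref{wkb} and $\tilde f=\Ot(\delta)$, with constants independent of $g$ and $f$. Until
the last step of the proof, all operators and symbols are those of $\tilde g$. We fix $N$ and
write $K_N$, $K_{N,m}$ for constants that depend on it.

\vskip2mm\noindent\emph{Amplitudes.} Twenty labels have the colour of a given ball $B_z$. For
each of them, project the basis matrix of the label orthogonally to $K_{d\phi_j}$, multiply
by $\tilde\chi_z$, and call the result $V_j$. Over $B(z,2r)$ the ten tensors $V_j$ that belong
to $l_z$ span $K_{dl_z}$, and likewise for $l_z'$. By Proposition~\ref{flux}(b) and
(\ref{span}), the linear map
\[
\bigoplus_jK_{d\phi_j}\to\Lambda^3,\qquad (U_j)\mapsto\sum_jF_{d\phi_j}(U_j,V_j)
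\]
is surjective there. Given a 3-form $a$, apply the right inverse of least norm to $\chi_za$,
and do so for every $z$. We obtain sections $U_j(a)$ of $K_{d\phi_j}$, which depend on $a$
pointwise and linearly with coefficients $\Ot(1)$, such that
\begin{equation}\label{ampl}
\sum_{j=1}^JF_{d\phi_j}\left(U_j(a),V_j\right)=a .
\end{equation}

\noindent\emph{The waves.} Let $a=\Ot(1)$. Put $H_j=U_j(a)-\ii V_j$, $Y_j=(H_j,B(H_j))$ and
$Y_j^\sharp=Y_j-\cR_{\phi_j}\cL Y_j$, and define
\[
(h_1,\beta_1)=\tau^{-3/2}\sum_j\mathrm{Re}\left(\ee^{\ii\tau\phi_j}Y_j^\sharp\right).
\]
We have $s_{d\phi_j}Y_j=0$ and $\cL Y_j=\Ot(\theta)$. So Lemma~\ref{wkb} gives
$Y_j^\sharp-Y_j=\Ot(\mu)$ and
\begin{equation}\label{lin}
\|\cL(h_1,\beta_1)\|_0\le K_N\mu^N .
\end{equation}
Now sort the terms of $Q(h_1,h_1)$ according to their phases. A derivative contributes a
factor $\tau$ when it falls on an exponential, and a factor $\theta$ otherwise. By
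Proposition~\ref{flux}(a) and (\ref{ampl}),
\begin{equation}\label{quad}
Q(h_1,h_1)=a+\cE(a)+\mathrm{Re}\sum_{\psi\in\Psi}\ee^{\ii\tau\psi}q_\psi ,
\end{equation}
where $q_\psi=\Ot(1)$ has compact support in the domain of $\psi$. The remainder $\cE(a)$
collects the non-oscillating terms that contain a difference $Y_j^\sharp-Y_j$, or in which
fewer than three derivatives fall on exponentials. It is a polynomial of degree at most two in
$a$ and its derivatives, and each of its terms carries a factor $\mu$. Thus, for
$a,a'=\Ot(1)$,
\[
\cE(a)=\Ot(\mu),\qquad
a-a'=\Ot(\mu^k)\ \Longrightarrow\ \cE(a)-\cE(a')=\Ot(\mu^{k+1}).
\]
Define $a_0=\tilde f/\delta$ and $a_{k+1}=\tilde f/\delta-\cE(a_k)$, and take $a=a_N$. Then
\begin{equation}\label{mean}
a+\cE(a)=\tilde f/\delta+\Ot(\mu^N).
\end{equation}

\noindent\emph{Removing the oscillations.} Put
\[
(h_2,\beta_2)=-\mathrm{Re}\sum_{\psi\in\Psi}\ee^{\ii\tau\psi}\cR_\psi q_\psi,\qquad
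(h,\beta)=\delta^{1/2}(h_1,\beta_1)+\delta\,(h_2,\beta_2).
\]
Since $\delta\le1$, we have $\|h\|_m+\|\beta\|_m\le K_{N,m}\delta^{1/2}\tau^m$. By
(\ref{taylor}),
\begin{multline*}
T(\tilde g,\tilde g+h)+d\beta-\tilde f
=\delta^{1/2}\cL(h_1,\beta_1)+\delta\left(\cL(h_2,\beta_2)+Q(h_1,h_1)-\tilde f/\delta\right)\\
+2\delta^{3/2}Q(h_1,h_2)+\delta^2Q(h_2,h_2)+C(h).
\end{multline*}
The first two terms on the right are at most $K_N\mu^N$, by (\ref{lin}), (\ref{quad}),
(\ref{mean}) and Lemma~\ref{wkb}. The other three are at most $K_N\delta^{3/2}\tau^6$, provided
that $\|h\|_2$ is below a fixed small constant. Enlarging $K_N$, we get under this proviso
\begin{equation}\label{fixedN}
\|T(\tilde g,\tilde g+h)+d\beta-\tilde f\|_0\le K_N\left(\mu^N+\delta^{3/2}\tau^6\right).
\end{equation}

\noindent\emph{Choice of $N$.} Let $N(\theta)$ be the largest integer $N\le\theta$ such that
$K_N\le\theta$ and $K_{N,m}\le\theta$ for all $m\le N$. It tends to infinity with $\theta$.
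Take $\theta_*$ so large that $N(\theta)\ge2$, and use $N=N(\theta)$ in the construction. Then
(\ref{size}) holds, because for a given $m$ the inequality $N(\theta)<m$ leaves only finitely
many values of $N$. Also
\[
\|h\|_2\le\delta^{1/2}\theta\tau^2\le\theta^{-3/4},
\]
so the proviso holds and $g+h$ is a metric when $\theta_*$ is large. The right side of
(\ref{fixedN}) is at most $C_m\theta^{-m}+\delta^{3/2}\theta^8$ for every $m$.

Finally, $T(g,g+h)$ is a smooth function of the 2-jets of $g$ and $h$. Replacing
$\tilde g,\tilde f$ by $g,f$ therefore changes the left side of (\ref{fixedN}) by at most
\[
C\left(\|g-\tilde g\|_2+\|f-\tilde f\|_0\right)
\le C_m\theta^{-m}\left(\|g-\gamma\|_{m+2}+\|f\|_m\right).
\]
This proves (\ref{error}). $\square$

\vskip4mm\noindent{\bf Proof of Theorem \ref{perturb}}

\vskip2mm\noindent We may assume $\epsilon\le\rho_1$. Let $\theta_0$ be large and independent of
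$\nu$, and put
\[
\theta_{k+1}=\theta_k^{5/4},\qquad \tau_k=\theta_k^{9/8}=\theta_{k+1}^{9/10}.
\]
Start with $\gamma_0=\gamma$ and the given $f_0$. Apply Lemma~\ref{step} to
$(\gamma_k,f_k,\theta_k)$ to obtain $(h_k,\beta_k)$, and set
\[
\gamma_{k+1}=\gamma_k+h_k,\qquad f_{k+1}=f_k-T(\gamma_k,\gamma_{k+1})-d\beta_k .
\]
By (\ref{add}),
\begin{equation}\label{inv}
T(\gamma,\gamma_k)+f_k\equiv f_0 .
\end{equation}
We prove by induction that
\begin{equation}\label{ind}
\delta_k:=\|f_k\|_0\le\theta_k^{-40},\qquad\|\gamma_k-\gamma\|_2\le\epsilon/2 ,
\end{equation}
so that the lemma does apply at each step. For $k=0$ this holds when $\nu$ is large, by (iii).

Assume (\ref{ind}) up to the index $k$. For $i\le k$, estimate (\ref{size}) gives
$\|h_i\|_2\le C\theta_i^{-16}$. The sum of these bounds is less than $\epsilon/2$ if $\theta_0$
is large, which gives the second inequality for $k+1$. Estimate (\ref{size}) also gives
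$\|h_i\|_m+\|\beta_i\|_m\le C_m\tau_i^m$. Sum this over $i<k$, and use (i) together with item
(3) of paragraph~\ref{geom}. Since $\tau_{i+1}\ge2\tau_i$, we find
\[
\|\gamma_k-\gamma\|_{m+2}+\|f_k\|_m\le C_m\,\theta_k^{9(m+2)/10},
\]
with constants independent of $k$ and $\theta_0$. Hence (\ref{error}) implies, for every $m$,
\begin{equation}\label{rec}
\delta_{k+1}\le\delta_k^{3/2}\theta_k^8+C_m\,\theta_k^{(18-m)/10}.
\end{equation}
With $m=528$ we obtain
$\delta_{k+1}\le\theta_k^{-52}+C\theta_k^{-51}\le\theta_k^{-50}=\theta_{k+1}^{-40}$ for large
$\theta_0$. This completes the induction.

Next we improve the rate of decay. Suppose that $\delta_k\theta_k^{\,t}$ is bounded for some
$t\ge40$. By (\ref{rec}) with $m$ large, $\delta_k\theta_k^{\,t'}$ is bounded for
$t'=(6t-32)/5$, and $t'\ge t+1$. So $\delta_k$ decays faster than every power of $\theta_k$.
By (\ref{size}), the metrics $\gamma_k$ converge in $C^\infty$ to a metric $g$ with
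$\|g-\gamma\|_2<\epsilon$.

By (\ref{inv}), the smooth form $T(\gamma,g)-f_0$ is a uniform limit of exact forms. Its
integral over every smooth 3-cycle therefore vanishes, so it is exact. $\square$

\section{The existence theorem and some applications}

\npa We can now state the main result. Orientability is not required.

\begin{theorem}\label{main}
Let $(M,g_0)$ be a closed Riemannian 4-manifold and let $\alpha$ be a 3-form on $M$. Every
$C^0$-neighbourhood of $g_0$ contains a smooth metric $g$ such that $T(g_0,g)-\alpha$ is exact.
\end{theorem}

\noindent It remains to produce the metrics $\gamma$ required in Theorem~\ref{perturb}. We keep
the notation of paragraph~\ref{geom}, and view Hessians as matrices in orthonormal frames of
$\hat g$.

\begin{lemma}\label{corr}
There is $\eta>0$ such that for all large $\nu$ there is a function $u$ on $M$ with the
following properties. Each norm $\|u\|_m$ is bounded independently of $\nu$, and the Hessian
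$\nabla du$ has distance at least $\eta$ from $\Sigma$ at every point.
\end{lemma}

\proof Use the coloured cover with $r=1$, and let $y$ be normal coordinates at $z$. We take
\[
u=\sum_{z\in X}\tfrac12\,\tilde\chi_z\,\langle Z_zy,y\rangle ,
\]
where the $Z_z$ are symmetric matrices of norm at most one. All norms $\|u\|_m$ are then
bounded. We choose the matrices one colour at a time, using a radius $t\le1$ for the current
colour.

Let $z$ have the current colour, and let $H(y)$ be the coordinate Hessian of the terms chosen
so far. It is bounded and Lipschitz, with uniform constants. The new terms change it on
$B(z,1)$ into $H(y)+Z_z$. Call a matrix $Z$ with $|Z|\le1$ bad if $H(y)+Z$ is within $\eta'$ of
$\Sigma$ for some $y$ in the unit ball.

The unit ball is covered by $C\eta'^{-4}$ balls of radius $\eta'$, and the relevant bounded part
of $\Sigma$ is covered by $C\eta'^{-5}$ such balls. So the bad matrices are covered by
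$C\eta'^{-9}$ balls of radius $C\eta'$ in $\R^{10}$, and they have measure at most $C\eta'$. If
$\eta'$ is small in terms of $t$, we can choose $Z_z$ with $|Z_z|\le t$ that is not bad. We do
this for all $z$ of the current colour.

Take the radii for the later colours so small that together they change the Hessians by at
most $\eta'/2$. The number of colours is bounded. So in the end, on every $B(z,1)$, the
coordinate Hessian stays away from $\Sigma$ by a positive amount that does not depend on $z$
or $\nu$. The difference between the coordinate Hessian and the covariant Hessian tends to zero
as $\nu\to\infty$. $\square$

\vskip4mm\noindent{\bf Proof of Theorem \ref{main}}

\vskip2mm\noindent Take $u$ from Lemma~\ref{corr}, let $\epsilon>0$ be small and independent of
$\nu$, and put
\[
\gamma=\hat g+\epsilon^2\,du\otimes du .
\]
The curvature of $\hat g$ and all its derivatives are at most a constant times $\nu^{-2}$. The
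graph of $\epsilon u$ has second fundamental form
$\epsilon\nabla du/(1+\epsilon^2|du|^2)^{1/2}$. By the Gauss equation, the symbol $\sigma_\xi$
of $\gamma$ equals $\epsilon^2$ times the symbol (\ref{hypsym}) of $S=\nabla du$, up to an error
of at most $C(\epsilon^4+\nu^{-2})$.

The matrices $\nabla du$ lie in a fixed compact set disjoint from $\Sigma$. By
paragraph~\ref{hyp}, condition (ii) of Theorem~\ref{perturb} therefore holds, once $\epsilon$ is
fixed small enough and $\nu$ is large.

Proposition~\ref{graph}, applied to $\hat g$ and $\epsilon u$, gives
$T(g_0,\gamma)\equiv-\tr(b\wedge R^E)$. The form $b$ is bounded in every $C^m$-norm. Put
\[
f_0=\alpha+\tr(b\wedge R^E).
\]
Since $\alpha$ is a fixed 3-form, $\|\alpha\|_m\le C_m\nu^{-3}$. Hence
$\|f_0\|_m\le C_m\nu^{-2}$, and conditions (i) and (iii) hold as well. For large $\nu$,
Theorem~\ref{perturb} provides a metric $g'$ with $\|g'-\gamma\|_2<\epsilon$ and
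$T(\gamma,g')\equiv f_0$. Then
\[
T(g_0,g')\equiv T(g_0,\gamma)+T(\gamma,g')\equiv\alpha .
\]
The metric $g=\nu^{-2}g'$ has the same connection as $g'$, and $|g-g_0|_{g_0}\le C\epsilon$. As
$\epsilon$ can be taken arbitrarily small, the theorem follows. $\square$

\npa Combining the theorem with (\ref{dT}) answers the question of the introduction.

\begin{corollary}\label{forms}
A 4-form on a closed 4-manifold $M$ is the Pontryagin form of a Riemannian metric if and only
if it represents $p_1(M)$. The metrics with a given such Pontryagin form are $C^0$-dense in the
space of all metrics.
\end{corollary}

\noindent The volume form can be prescribed at the same time by a conformal change, which does
not affect $p(g)$. In view of (\ref{weyl}) we obtain the following statement.

\begin{corollary}
Let $M$ be a closed connected oriented 4-manifold, $\Omega$ a positive volume form and $w$ a
smooth function. There is a metric with volume form $\Omega$ and $|W^+|^2-|W^-|^2=w$ if and
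only if $\int_Mw\,\Omega=12\pi^2\sign(M)$.

In particular, $M$ has a metric with $|W^+|=|W^-|$ everywhere if and only if $\sign(M)=0$. It has
a metric with $|W^+|>|W^-|$ everywhere if and only if $\sign(M)>0$.
\end{corollary}

\npa The theorem also controls the secondary invariants. A metric $g$ has a Cheeger--Simons
differential character $\hat p_1(g)$, with curvature $p(g)$, which lifts the integral
Pontryagin class \cite{ChS}. The difference $\hat p_1(g)-\hat p_1(g_0)$ is the character
obtained by integrating the 3-form $-T(g_0,g)/8\pi^2$ over cycles. Any two characters with the
same integral class differ by a character obtained from a 3-form in this way.

\begin{corollary}
On a closed 4-manifold, every differential character that lifts the integral first Pontryagin
class equals $\hat p_1(g)$ for some metric $g$.
\end{corollary}

\noindent For example, on $S^1\times S^3$ and on the four-torus, every element of
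$H^3(M;\R/\Z)$ is the Chern--Simons class of a metric whose Pontryagin form vanishes
identically.

\npa In high dimensions the situation is different, and the obstruction is already local.

\begin{theorem}\label{high}
On every manifold $M$ of dimension $n\ge8$, the class $p_1(M)$ contains a closed 4-form that is
not the Pontryagin form of any metric.
\end{theorem}

\proof We count jets at the origin of $\R^n$. Let $s$ be large, and let $Z$ be the space of
closed polynomial 4-forms whose coefficients contain only terms of degrees $s,\dots,2s$. The
polynomial de Rham complex is exact in positive degrees, and
$\binom n3-\binom n2+n-1=\binom{n-1}3$. Hence
\[
\dim Z=\binom{n-1}3(2^n-1)\frac{s^n}{n!}+O(s^{n-1}).
\]

Suppose that $\omega\in Z$ is a Pontryagin form near the origin. After a conformal change, the
metric has determinant $1+O(|x|^{2s+3})$ in its normal coordinates \cite[Theorem 5.1]{LP}. Thus
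$\omega=\Phi^*p(\exp k)$, where $\Phi$ is a local diffeomorphism fixing the origin and $k(x)$ is
a symmetric matrix with $k(x)x=0$ and $\tr k(x)=O(|x|^{2s+3})$.

The form $p(\exp k)$ is $O(|x|^s)$, because $\omega$ is. So the $2s$-jet of $\Phi^*p(\exp k)$ is
unchanged if we replace $\Phi$ by its Taylor polynomial of degree $s+1$, and $k$ by its Taylor
polynomial of degree $2s+2$. The polynomial symmetric matrices with $k(x)x=0$ and $\tr k=0$ form
a finitely generated graded module of rank $\binom n2-1$. Therefore $\omega$ lies in the image of
a fixed smooth map to $Z$ from a manifold of dimension
\[
\left[\left(\binom n2-1\right)2^n+n\right]\frac{s^n}{n!}+O(s^{n-1}).
\]
For $n\ge8$ we have $\binom{n-1}3\ge\binom n2+7$ and $\binom{n-1}3+n<2^n$. So this dimension is
smaller than $\dim Z$ when $s$ is large, and the image has measure zero.

Choose $\omega\in Z$ outside the image. By the Poincar\'e lemma and a cutoff, any representative
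of $p_1(M)$ can be changed by an exact form so as to agree with $\omega$ near the centre of a
chart. $\square$

\npa The count above gives no obstruction for $n=5,6,7$. Our construction does not cover these
dimensions either. By (\ref{hypsym}), the symbol of a hypersurface takes values in
$\xi\wedge S\xi\wedge\Lambda^2$, and this is a proper subspace of $\xi\wedge\Lambda^3$ as soon as
$n\ge5$. One would need another supply of finely corrugated metrics with small transgression
form to replace the graphs.

\end{document}
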